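\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{result}{Result}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Vm}{V_{\rm min}}

\title{\bf Slow Roll in the Penumbra:\\ Uplifts and Axion Monodromy Plateaus\\ from the Type IIB Flux Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Lanza and Westphal found numerical evidence for uplifting minima and long axion valleys in the type IIB flux potential near infinite-distance boundaries, and asked whether such valleys can support slow roll. We answer this question analytically, keeping their treatment of the K\"ahler moduli. For one complex structure modulus at frozen dilaton the answer is negative: the late de Sitter coefficient has the sharp asymptotic lower bound $\sqrt{2/3}$ at large complex structure and $\sqrt2$ at a Tyurin boundary. For three moduli it is positive. On a class of Calabi--Yau threefolds, with exact periods and a dynamical axio-dilaton, we give explicit integer fluxes that produce a meta-stable uplift and an axion monodromy valley ending in it. Along the valley the potential tends to $V_*(1-e^{-(\phi-\phi_*)})^2$, the string coupling is constant and can be arbitrarily weak, and the other seven fields are parametrically heavy. The full equations of motion have solutions with arbitrarily many e-folds of slow roll, at a flux tadpole that can be held fixed or set to zero.
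\end{abstract}

\tableofcontents

\section{Introduction}

A string model of the early universe needs a scalar potential that is flat enough for slow-roll inflation, and a meta-stable vacuum in which inflation can end. In type IIB Calabi--Yau orientifolds, the three-form flux potential \cite{GVW,GKP} is a candidate for both. Its minima at positive energy can lift the anti-de Sitter vacua of K\"ahler moduli stabilization \cite{KKLT,LVS}, as proposed in \cite{SS} and developed in \cite{Dimofte,GMVW,KS,Warping}. It also breaks the axionic shift symmetries in the way required by axion monodromy \cite{SW,MSW}.

Flatness has been hard to obtain. The slow-roll parameters are large where the cubic period dominates the superpotential \cite{BM}. Tuning a small axion mass meets obstructions \cite{BHP,HMRW}, and large axion displacements backreact on the saxions \cite{GL}. Asymptotic slopes of flux potentials have been computed in \cite{CRV,CBPL}.

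Lanza and Westphal \cite{LW} proposed to look in the \emph{penumbra}, where instantons are negligible but subleading terms of the periods still compete with the leading ones. They took one modulus and Ramond--Ramond flux, froze the dilaton, and treated the monodromy data as free parameters. They found numerical examples of uplifts and of flattened axion valleys. None of these valleys was shown to support slow roll, and they left open how small the logarithmic slope of the potential can become.

The closest later work is by Pirzada and Li. In \cite{PL1} they assume a one-modulus potential $V_0(1-c_qs^{-q})+\ldots$ and determine when it gives controlled single-field inflation. In \cite{PL2} they apply this to the mirror quintic, where the plateau and its leading correction are supplied by terms that break the no-scale structure. Other plateaus in flux compactifications use non-geometric fluxes \cite{BFFHP}, or add a separate potential along a flat direction \cite{KLWY}. Here the plateau is computed from the periods and the flux integers alone.

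We establish the following:
\begin{itemize}
\item with one modulus and a frozen dilaton, no choice of fluxes or monodromy data gives a slow-roll valley, so the question of \cite{LW} has a negative answer for the boundaries studied there (Result~\ref{res:one});
\item with three moduli, an explicit family of integer fluxes stabilizes the complex structure and the axio-dilaton at an uplifting minimum, which is the endpoint of an axion monodromy valley with an exponential plateau (Result~\ref{res:main});
\item the eight-field cosmological equations have solutions that inflate along this valley for any prescribed number of e-folds and then settle into the minimum (Result~\ref{res:dyn}).
\end{itemize}
These are statements about the tree-level flux potential. As in \cite{LW}, we do not stabilize the K\"ahler moduli, so they do not amount to a complete string model of inflation.

The construction uses two known ideas. Non-supersymmetric attractors on symmetric moduli spaces have flat directions \cite{FM}, and corrections to the prepotential lift them \cite{BFMS2}. Also, identifying two hyperbolic planes gives the $\alpha$-attractor kinetic term with $3\alpha=2$ \cite{KLR,FK}. The new step is to tilt the flat direction with fluxes, so that one modulus runs along a large semicircle. The leading period correction then contributes $-e^{-\phi}$, and one further flux contributes $+e^{-2\phi}$.

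Section~\ref{sec:setup} fixes the setting and Section~\ref{sec:one} treats a single modulus. Section~\ref{sec:uplift} constructs the uplifts and their valleys, and Section~\ref{sec:infl} studies inflation along them. The two appendices contain the first-order period correction and the proof of the dynamical statement.

\section{The flux potential and the late de Sitter coefficient}
\label{sec:setup}

We set $M_{\rm P}=1$ and consider an O3/O7 orientifold of a Calabi--Yau threefold $Y$ that keeps all complex structure moduli. With $G_3=F_3-\tau H_3$ and $g=\Im\tau=1/g_s$,
\begin{equation}
W=\int_Y G_3\wedge\Omega\,,\qquad K=-\log (2g)+K^{\rm cs}\,,\qquad K^{\rm cs}=-\log\, i\!\int_Y\Omega\wedge\bar\Omega\,.
\end{equation}
The no-scale potential is $V/\mathcal V^2$, where $\mathcal V$ is the volume and \cite{GKP}
\begin{equation}
\label{eq:V}
V=e^KK^{i\bar\jmath}D_iW\,\overline{D_jW}=\cE-\tfrac12N_{\rm flux}\,,\qquad
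\cE=\frac1{4g}\int_YG_3\wedge\star\bar G_3\,.
\end{equation}
The indices run over $\tau$ and the complex structure moduli, and $N_{\rm flux}$ is the D3 charge of the fluxes. We strip the same volume factor from the gravitino mass, $m_{3/2}^2=e^K|W|^2$. The real field-space metric is $G=2K_{i\bar\jmath}\,dz^id\bar z^{\bar\jmath}$.

We adopt the following from \cite{LW}.
\begin{description}
\item[K\"ahler sector:] the volume is a constant, and its stabilization adds a constant to the energy that cancels the value $\Vm$ of the flux potential at its minimum.
\item[de Sitter uplift:] this is a strict local minimum of $V$ with $\Vm>0$.
\item[Late de Sitter coefficient:] flatness is measured by
\begin{equation}
\tilde\gamma=\frac{\|\nabla V\|}{V-\Vm}\,.
\end{equation}
\end{description}
The first potential slow-roll parameter is $\tilde\gamma^2/2$, so slow roll along the gradient requires $\tilde\gamma\ll1$.

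\section{A bound on valleys with a single modulus}
\label{sec:one}

In this section $\tau$ is frozen and $z=a+is$ is the only modulus. The axion $a$ ranges over the whole real line, so that all monodromy branches are included. Both $F_3$ and $H_3$ are allowed.

\begin{result}
\label{res:one}
Set $\lambda=2/3$ for a large complex structure boundary and $\lambda=2$ for a Tyurin boundary. For every $\delta\in(0,\lambda)$ there is an $s_0$, independent of the fluxes and of $\tau$, with the following property. For non-zero flux, the exact potential has at most one critical point in the half-plane $s\geq s_0$, and this is a non-degenerate minimum. If it exists, then at every other point of the half-plane
\begin{equation}
\label{eq:bound}
\tilde\gamma^2\;\geq\;(\lambda-\delta)\,\frac{\cE+\cE_{\rm min}}{\cE-\cE_{\rm min}}\;>\;\lambda-\delta\,.
\end{equation}
If the periods are replaced by their ${\rm sl}(2)$-orbit, the same holds with $\delta=0$ for all $s>0$, and $\lambda$ cannot be increased.
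\end{result}

\begin{proof}
The function $\cE$ is a positive combination of the Hodge norms of the real classes $F_3-(\Re\tau)H_3$ and $H_3$. Each norm is proportional to a black hole potential $|Z|^2+|Z_1|^2$ \cite{FGK}. In a unit frame, special geometry gives
\begin{equation}
DZ=Z_1\,,\qquad \bar DZ=0\,,\qquad DZ_1=\cC\bar Z_1\,,\qquad \bar DZ_1=Z\,,\qquad\bar D\cC=0\,,
\end{equation}
where $\cC$ is the normalized Yukawa coupling. Differentiating twice, as in \cite{FGK,BFMS1},
\begin{equation}
\begin{aligned}
\bar DD\,(|Z|^2+|Z_1|^2)&=2|Z|^2+2(1+|\cC|^2)|Z_1|^2\,,\\
DD\,(|Z|^2+|Z_1|^2)&=4\cC\bar Z\bar Z_1+(D\cC)\bar Z_1^2\,.
\end{aligned}
\end{equation}
The eigenvalues of the Hessian with respect to $G$ are the first expression plus or minus the modulus of the second. They are therefore at least
\[
2(|Z|-|\cC||Z_1|)^2+2|Z_1|^2-|D\cC||Z_1|^2\,.
\]
Diagonalizing this quadratic form and summing over the two classes gives
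\begin{equation}
\label{eq:hess}
\nabla^2\cE\;\geq\;\Big(2+|\cC|^2-|\cC|\sqrt{4+|\cC|^2}-|D\cC|\Big)\,\cE\,G\,.
\end{equation}

In terms of the holomorphic Yukawa coupling $\mathcal Y$, and writing $K$ for $K^{\rm cs}$,
\begin{equation}
|\cC|=\frac{e^K|\mathcal Y|}{K_{z\bar z}^{3/2}}\,,\qquad
|D\cC|=\frac{e^K}{K_{z\bar z}^2}\,\big|(\partial_z+2K_z-3\,\partial_z\log K_{z\bar z})\mathcal Y\big|\,.
\end{equation}
We evaluate these with the nilpotent orbit theorem \cite{Schmid}. At large complex structure, $e^{-K}=\frac43\kappa s^3+{\rm const}$ and $\mathcal Y=\kappa$ up to exponentially small terms. Hence $|\cC|\to2/\sqrt3$ and $D\cC\to0$. At a Tyurin boundary the log-monodromy squares to zero, so $e^{-K}$ is asymptotically linear in $s$ and $\mathcal Y$ is exponentially small. Hence $\cC\to0$ and $D\cC\to0$. In both cases the bracket in \eqref{eq:hess} tends to $\lambda$, uniformly in $a$.

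Choose $s_0$ so that the bracket exceeds $\lambda'=\lambda-\delta$ and $\partial_sK_{z\bar z}<0$ for $s\geq s_0$. The half-plane is then complete with convex boundary, so any two of its points are joined by a geodesic inside it. Since $\cE$ is strictly convex along geodesics, a critical point is unique and is a non-degenerate minimum.

Along a unit-speed geodesic leaving this minimum we have $\cE'\geq0$ and
\begin{equation}
(\cE'^2-\lambda'\cE^2)'=2\cE'(\cE''-\lambda'\cE)\geq0\,.
\end{equation}
Therefore $\|\nabla\cE\|^2\geq\cE'^2\geq\lambda'(\cE^2-\cE_{\rm min}^2)$. As $V-\Vm=\cE-\cE_{\rm min}$, this is \eqref{eq:bound}.

For an ${\rm sl}(2)$-orbit, $|\cC|$ equals its limiting value and $D\cC=0$ everywhere, so we may take $\delta=0$. In the Tyurin case $\nabla^2\cE=2\cE G$, and the first inequality in \eqref{eq:bound} is an equality. At large complex structure take $W\propto z^2-q$ with $q>0$. On $a=0$ one finds $V\propto s+3q^2/s^3$, which has a minimum, and $\tilde\gamma^2\to2/3$ as $s\to\infty$.
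\end{proof}

The search of \cite{LW} could thus find valleys with $\tilde\gamma$ below the value $\sqrt2$ of the strong de Sitter conjecture, but never below $\sqrt{2/3}$. By \eqref{eq:hess}, a concave plateau of the type assumed in \cite{PL1} cannot come from this potential either.

\section{de Sitter uplifts with three moduli and a dynamical dilaton}
\label{sec:uplift}

\subsection{The geometries}

We now take $h^{2,1}(Y)=3$, with special coordinates $S=a_1+is_1$, $T=a_2+is_2$ and $U$, and write $u=\Im U$. We assume that, up to a quadratic polynomial with rational coefficients, the exact prepotential is
\begin{equation}
\label{eq:prep}
\cF=d\,\big[-STU+f(U)+\cF_{\rm inst}(S,T,U)\big]\,,\qquad d\in\mathbb Q_{>0}\,.
\end{equation}
Here $f$ is holomorphic for $u>u_0$ and obeys $f(-\bar U)=-\overline{f(U)}$. Locally in $U$, the term $\cF_{\rm inst}$ is holomorphic in $(e^{2\pi iS},e^{2\pi iT},U)$ near $e^{2\pi iS}=e^{2\pi iT}=0$, and vanishes there. The function $f$ is kept exactly, including its instantons. Up to terms from $\cF_{\rm inst}$,
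\begin{equation}
\label{eq:Kcs}
e^{-K^{\rm cs}}=8d\,\big(s_1s_2u+\Delta(U)\big)\,,\qquad \Delta(U)=\tfrac12\big(u\,\Re f'-\Im f\big)\,.
\end{equation}
We need an integer $n>u_0$ with $\Delta_n:=\Delta(in)\neq0$.

Mirror symmetry provides examples. If $X$ is the mirror of $Y$, the large complex structure prepotential consists of $-\frac16\int_XJ^3$, a rational quadratic polynomial, the constant $i\zeta(3)\chi(X)/16\pi^3$, and a convergent instanton series with real coefficients \cite{HKTY}.
\begin{description}
\item[Weierstrass model over $\mathbb P^1\times\mathbb P^1$.] Let $U$ be the fibre modulus and $t_2,t_3$ the base moduli. Then $\frac16\int J^3=\frac43U^3+U^2(t_2+t_3)+Ut_2t_3=STU+\frac13U^3$, with $S=t_2+U$ and $T=t_3+U$. Here $d=1$ and $\chi(X)=-480$, so
\[
\Delta_n=\frac{n^3}3+\frac{15\,\zeta(3)}{\pi^3}+O(ne^{-2\pi n})\,.
\]
\item[Double cover of $(\mathbb P^1)^3$ branched in degree $(4,4,4)$.] Here $\frac16\int J^3=2STU$, $d=2$ and $\chi(X)=-224$, so
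\[
\Delta_n=\frac{7\,\zeta(3)}{2\pi^3}+O(ne^{-2\pi n})\,.
\]
\end{description}
In both cases every sufficiently large $n$ is allowed.

\subsection{The fluxes and the main result}

Up to terms from $\cF_{\rm inst}$, the periods of \eqref{eq:prep} are rational multiples of
\begin{equation}
1,\quad S,\quad T,\quad U,\quad TU,\quad SU,\quad ST-f',\quad STU+2f-Uf'\,.
\end{equation}
The rational terms omitted from \eqref{eq:prep} amount to a rational symplectic change of basis. There is therefore a fixed even integer $\nu$ such that $\nu$ times any integer combination of these periods comes from a quantized flux. We choose the fluxes for which
\begin{equation}
\label{eq:W}
W=\nu\,(P+w+W_{\rm inst})\,,\qquad w=2f-(U+\tau)f'\,,
\end{equation}
where $W_{\rm inst}$ collects the terms from $\cF_{\rm inst}$ and
\begin{equation}
\label{eq:P}
\boxed{\;P=(ST-k)(U+\tau)+m\,(T+L)(\tau U-n^2)+c\,T(U-\tau)\;}
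\end{equation}
with integers $k,m,L,c$.

The tadpole pairs complementary monomials in $S,T,U,\tau$. The only such pairs in $P$ are $(STU,\tau)$ and $(ST\tau,U)$, and they give
\begin{equation}
\label{eq:N}
N_{\rm flux}=2k\,\nu^2/d\,,
\end{equation}
independently of $m,L,c,n$. The sign is such that the imaginary self-dual flux with $k>0$ and $m=c=0$ has positive charge. From now on we measure $V$ and all squared masses in units of $\nu^2/d$.

Fix integers $\mu,c\geq1$ and $k_0,k_2\geq0$. We let $L$ grow, with
\begin{equation}
\label{eq:scaling}
m=-\operatorname{sgn}(\Delta_n)\,\mu L\,,\qquad k=k_0+k_2L^2\,.
\end{equation}
Define
\begin{equation}
\Lambda=\sqrt{k^2+\mu^2n^2L^4}\,,\qquad \Lambda_2=\lim_{L\to\infty}\frac{\Lambda}{L^2}=\sqrt{k_2^2+\mu^2n^2}\,,
\end{equation}
and
\begin{equation}
\label{eq:plateau}
\cU(\phi)=V_*\big(1-e^{-(\phi-\phi_*)}\big)^2\,,\qquad
e^{-\phi_*}=\frac{2\mu|\Delta_n|}{c^2}\,,\qquad V_*=\frac{2\mu^2\Delta_n^2}{c^2\Lambda_2}\,.
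\end{equation}

\begin{result}
\label{res:main}
Let $I$ be any compact interval with $\phi_*$ in its interior. For all sufficiently large $L$, the exact potential \eqref{eq:V} has the following properties.
\begin{enumerate}
\item[(i)] There is a smooth valley at distance $O(L^{-2})$ from the curve
\begin{equation}
\label{eq:curve}
S=\frac{-k+i\Lambda e^\phi}{L}\,,\qquad T=-\frac{L}{1+e^{2\phi}}+\frac{iL}{2\cosh\phi}\,,\qquad U=\tau=in\,,\qquad\phi\in I\,.
\end{equation}
On it, $V$ has a strict minimum in the seven transverse directions. Up to $O(L)$, their squared masses are $4\Lambda$, three times $2(\Lambda+k)$, and three times $2(\Lambda-k)$. All of these grow like $L^2$.
\item[(ii)] Along the valley, $\phi$ is canonically normalized up to $O(L^{-2})$, and
\begin{equation}
\label{eq:Vvalley}
V=\Lambda-k-V_*+\cU(\phi)+O(L^{-1})\,.
\end{equation}
The error estimate also holds for any fixed number of $\phi$-derivatives.
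\item[(iii)] The valley contains exactly one critical point, at $\phi=\phi_*+O(L^{-1})$. It is a non-degenerate minimum in all eight real fields, with
\begin{equation}
\Vm=\Lambda-k+O(1)>0\,,\qquad m_{3/2}^2=\tfrac12(\Lambda+k)+O(1)\,,\qquad g_s=\frac1n+O(L^{-2})\,.
\end{equation}
\end{enumerate}
\end{result}

The rest of this section proves this statement.

\subsection{The potential in adapted coordinates}

Define an angle $\psi$ by $\cos\psi=k/\Lambda$ and $\sin\psi=mLn/\Lambda$. By \eqref{eq:scaling}, $\sin\psi$ tends to a non-zero limit. Set $\eta=L/\Lambda=O(L^{-1})$ and
\begin{equation}
A=U+\tau\,,\qquad B=(U+\tau)\cos\psi-\frac{\tau U-n^2}{n}\sin\psi\,,\qquad C=c\,(U-\tau)\,.
\end{equation}
We change coordinates to $\hat S=\hat a_1+i\hat s_1$ and $\hat T=\hat a_2+i\hat s_2$ through
\begin{equation}
S=\frac{\Lambda\hat S-k}{L}\,,\qquad T=-\frac{L}{1+\hat T}\,.
\end{equation}
Substitution gives
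\begin{equation}
P=-\frac{\Lambda}{1+\hat T}\,\big(\hat SA+\hat TB+\eta C\big)\,,\qquad s_1s_2=\frac{\Lambda\,\hat s_1\hat s_2}{|1+\hat T|^2}\,.
\end{equation}
Leave $\cF_{\rm inst}$ aside for the moment. After a K\"ahler transformation, $V$ is $\Lambda$ times the no-scale potential of
\begin{equation}
\label{eq:hat}
\begin{aligned}
\hat K&=-\log\Big[16g\big(\hat s_1\hat s_2u+\Lambda^{-1}|1+\hat T|^2\Delta(U)\big)\Big]\,,\\
\hat W&=\hat SA+\hat TB+\eta C-\Lambda^{-1}(1+\hat T)\,w\,.
\end{aligned}
\end{equation}
We use real coordinates $\phi$ and $y=(y_1,y_2,y_3,v_1,v_2)\in\mathbb R^3\times\mathbb C^2$, defined by
\begin{equation}
\hat S=e^{\phi+y_1}(i+y_2)\,,\quad \hat T=e^{\phi-y_1}(i+y_3)\,,\quad U=n(i+v_1)\,,\quad\bar\tau=n(-i+v_2)\,.
\end{equation}
The curve \eqref{eq:curve} is $y=0$. All estimates below are on $I\times\mathcal B$, where $\mathcal B$ is a small fixed ball around $y=0$.

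On this set $s_1$ and $s_2$ are bounded below by a positive multiple of $L$. The fluxes, the original coordinates and their derivatives are bounded by powers of $L$. Hence $\cF_{\rm inst}$ changes $V$, $G$ and each of their derivatives by an amount exponentially small in $L$.

The data \eqref{eq:hat} are real-analytic in the fields and in $(\psi,\eta,\Lambda^{-1})$, and the potential is quadratic in $\eta$. Expanding to first order in $\Lambda^{-1}$ gives, with any fixed number of derivatives,
\begin{equation}
\label{eq:exp}
V=\Lambda\,\big(V_0+\eta V_1+\eta^2V_2\big)+V_3+O(L^{-1})\,,\qquad G=G_0+O(L^{-2})\,.
\end{equation}
The bracket is the potential of \eqref{eq:hat} at $\Lambda^{-1}=0$. The term $V_3$ is the first-order effect of $\Delta$ and $w$ at $\eta=0$. The metric $G_0$ is the sum of $|dz|^2/2(\Im z)^2$ over $z=\hat S,\hat T,U,\tau$. It does not depend on $\phi$, and
\begin{equation}
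\label{eq:G0}
G_0\big|_{y=0}=d\phi^2+dy_1^2+\tfrac12\big(dy_2^2+dy_3^2+|dv_1|^2+|dv_2|^2\big)\,.
\end{equation}

\subsection{The flat direction}

At $\Lambda^{-1}=0$, the superpotential is affine in each modulus $z$, and the K\"ahler potential is a sum of terms $-\log(2\Im z)$. It follows that $K^{z\bar z}|D_z\hat W|^2$ equals $|\hat W|^2$ with $z$ replaced by $\bar z$.

For a real polynomial $X=x_0+x_1U+x_2\tau+x_3\tau U$, write $X^\sharp=X(\bar\tau,U)$. With $R=\hat a_1A+\hat a_2B+\eta C$, the four F-terms add up to
\begin{equation}
\label{eq:four}
V_0+\eta V_1+\eta^2V_2=\frac{|R|^2+|R^\sharp|^2+|\hat s_1A-\hat s_2B|^2+|\hat s_1A^\sharp+\hat s_2B^\sharp|^2}{8gu\,\hat s_1\hat s_2}\,.
\end{equation}
A direct expansion shows that
\begin{equation}
|X|^2=|X^\sharp|^2+4gu\,(X,X)\,,\qquad (X,X):=x_1x_2-x_0x_3\,.
\end{equation}
For this bilinear form, $(A,A)=(B,B)=1$, $(A,B)=\cos\psi$, $(C,C)=-c^2$ and $(A,C)=(B,C)=0$. Thus \eqref{eq:four} equals
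\begin{equation}
\label{eq:squares}
1-\cos\psi+\frac{(\hat s_1-\hat s_2)^2+\hat a_1^2+\hat a_2^2+2\hat a_1\hat a_2\cos\psi-\eta^2c^2}{2\hat s_1\hat s_2}
+\frac{\hat s_1^2|A^\sharp|^2+\hat s_2^2|B^\sharp|^2+|R^\sharp|^2}{4gu\,\hat s_1\hat s_2}\,.
\end{equation}

At $\eta=0$ this is invariant under a common rescaling of $\hat S$ and $\hat T$, so $V_0$ does not depend on $\phi$. Near $y=0$ we have
\[
A^\sharp=n(v_1+v_2)\,,\qquad B^\sharp=n(e^{i\psi}v_1+e^{-i\psi}v_2)+O(y^2)\,,\qquad C^\sharp=2inc+O(y)\,.
\]
Therefore
\begin{equation}
\label{eq:V0}
\begin{aligned}
V_0={}&1-\cos\psi+2y_1^2+\tfrac12\big(y_2^2+y_3^2+2y_2y_3\cos\psi\big)\\
&+\tfrac14\big(|v_1+v_2|^2+|e^{i\psi}v_1+e^{-i\psi}v_2|^2\big)+O(y^3)\,.
\end{aligned}
\end{equation}
With respect to \eqref{eq:G0}, the transverse Hessian has the eigenvalue $4$ once and the eigenvalues $2(1\pm\cos\psi)$ three times each. It is positive definite, uniformly in $L$.

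\subsection{The penumbral terms}

The remaining two terms of \eqref{eq:squares} in the expansion in $\eta$ satisfy
\begin{equation}
\label{eq:V12}
V_1=\frac{\Re\big[(\hat a_1A^\sharp+\hat a_2B^\sharp)\overline{C^\sharp}\big]}{2gu\,\hat s_1\hat s_2}=O(y^2)\,,\qquad
V_2\big|_{y=0}=\tfrac12c^2e^{-2\phi}\,.
\end{equation}
The term linear in $\eta$ thus neither displaces the valley nor contributes to the energy along it. The period correction is computed in Appendix~\ref{app:first}, with the result
\begin{equation}
\label{eq:V3}
V_3\big|_{y=0}=\frac{2\Delta_n}{n}\,\sin\psi\;e^{-\phi}=-\frac{L^2}{\Lambda}\,2\mu|\Delta_n|\,e^{-\phi}\,.
\end{equation}
Adding the contributions in \eqref{eq:exp},
\begin{equation}
\label{eq:sum}
V\big|_{y=0}=\Lambda-k+\frac{L^2}{\Lambda}\Big(\tfrac12c^2e^{-2\phi}-2\mu|\Delta_n|e^{-\phi}\Big)+O(L^{-1})\,.
\end{equation}
Since $L^2/\Lambda=1/\Lambda_2+O(L^{-2})$, completing the square gives the right-hand side of \eqref{eq:Vvalley}.

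It remains to include the backreaction of the heavy fields. By \eqref{eq:V0} and \eqref{eq:V12},
\begin{equation}
\Lambda^{-1}\partial_yV\big|_{y=0}=O(L^{-2})\,,\qquad \Lambda^{-1}\partial_y^2V=\partial_y^2V_0+O(L^{-1})\,.
\end{equation}
We take $\mathcal B$ small enough that the second matrix is uniformly positive on it. The implicit function theorem then gives a unique solution $y_L(\phi)\in\mathcal B$ of $\partial_yV=0$, and $y_L=O(L^{-2})$ together with its derivatives. With the eigenvalues of \eqref{eq:V0}, this proves (i).

Moving from $y=0$ to $y_L$ changes $V$ by $O(\Lambda L^{-4})=O(L^{-2})$. So \eqref{eq:G0} and \eqref{eq:sum} prove (ii).

The function $\cU'$ has a single zero, at $\phi_*$, where $\cU''=2V_*>0$. By (ii), the potential along the valley has a single critical point, which is a non-degenerate minimum. By (i), it is a non-degenerate minimum in all fields. Finally, $A=2in$, $B=2in\,e^{-i\psi}$ and $C=0$ at $y=0$, so $m_{3/2}^2=\Lambda e^{\hat K}|\hat W|^2=\frac12\Lambda(1+\cos\psi)+O(1)$. This proves (iii).\qed

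\medskip
The vacuum is penumbral in the sense of \cite{LW}. If $f$ is dropped from the periods, then $V_3$ disappears and \eqref{eq:sum} decreases monotonically towards large $\phi$.

\section{Inflation along the axion monodromy valley}
\label{sec:infl}

\subsection{Slope and monodromy}

Result~\ref{res:main} gives the late de Sitter coefficient at any fixed $\phi\neq\phi_*$ on the valley:
\begin{equation}
\label{eq:gamma}
\tilde\gamma=\frac{2}{|e^{\phi-\phi_*}-1|}+O(L^{-1})\,.
\end{equation}
Since $I$ is arbitrary, $\tilde\gamma$ can be made as small as desired over an arbitrarily long stretch. The same holds for $\cU''/\cU=(4-2e^{\phi-\phi_*})/(e^{\phi-\phi_*}-1)^2$.

The axion $a_2$ has unit period and increases monotonically along \eqref{eq:curve}. It can therefore replace $\phi$ as the coordinate along the valley. The implicit function argument is unchanged, so this is also a valley in the sense of \cite{LW}, obtained by minimizing over all other fields at fixed axion. At leading order the backreaction on the partner saxion is the semicircle
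\begin{equation}
s_2=\sqrt{-a_2(L+a_2)}\,.
\end{equation}
Between $\phi=1$ and $\phi=-1$ the axion crosses about $L\tanh1$ periods. If $\mu$ is large, then $\phi_*\ll-1$ and this whole stretch lies on the plateau. The saxion $s_1\propto e^\phi$ moves at the same time, and carries half of the kinetic energy.

\subsection{Cosmological evolution}

Consider a flat FLRW universe with the eight real fields $\varphi^I$. The constant volume factor can be absorbed in the unit of time, so that
\begin{equation}
\label{eq:eom}
\ddot\varphi^I+\Gamma^I_{JK}\dot\varphi^J\dot\varphi^K+3H\dot\varphi^I+G^{IJ}\partial_JV=0\,,\qquad 3H^2=\tfrac12\|\dot\varphi\|^2+V-\Vm\,.
\end{equation}
Let $\varepsilon=-\dot H/H^2=\|\dot\varphi\|^2/2H^2$.

\begin{result}
\label{res:dyn}
Fix $\phi_0>\phi_*$ and release the fields from rest at the point $\phi_0$ of the valley. For large $L$, the solution of \eqref{eq:eom} exists for all later times and converges to the uplift vacuum. As $L\to\infty$, the functions $\phi$, $H$ and $\varepsilon$ converge uniformly on each finite time interval to those of a single canonical field with potential $\cU$.

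In particular, given $N_e$ and $\varepsilon_0>0$, one can choose $\phi_0$ so that for all large $L$ the solution has at least $N_e$ consecutive e-folds with $\varepsilon<\varepsilon_0$.
\end{result}

The proof is in Appendix~\ref{app:dyn}. During inflation $H^2\leq V_*/3$ for large $L$, so the transverse masses exceed $H$ by a factor of order $L$.

The limiting potential is the $\alpha$-attractor E-model with $3\alpha=2$. The usual single-field slow-roll estimates \cite{KLR}, at leading order in the number $N$ of e-folds before the end of inflation, give
\begin{equation}
n_s\simeq1-\frac2N\,,\qquad r\simeq\frac8{N^2}\,.
\end{equation}
For $N=55$ these are $n_s\simeq0.964$ and $r\simeq2.6\times10^{-3}$, independently of the fluxes and of $f$.

\subsection{The tadpole and the size of the uplift}

From Result~\ref{res:main},
\begin{equation}
\lim_{L\to\infty}\frac{\Vm}{m_{3/2}^2}=2\,\frac{\Lambda_2-k_2}{\Lambda_2+k_2}\,.
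\end{equation}
There are two regimes.
\begin{description}
\item[Fixed tadpole.] For $k_2=0$, the charge \eqref{eq:N} does not depend on $L$, and it vanishes for $k_0=0$. The tadpole then places no limit on the number of e-folds or on the weakness of the coupling. The uplift is $\Vm\simeq2m_{3/2}^2$.
\item[Small uplift.] For $k_2\gg\mu n$, the ratio is approximately $\mu^2n^2/2k_2^2$ and can be made arbitrarily small. This is impossible for the potentials of \cite{LW}, where $H_3=0$ implies $V\geq m_{3/2}^2$. The cost is that $N_{\rm flux}$ grows like $k_2L^2$.
\end{description}
The large volume scenario needs the small ratio \cite{GMVW,KS}. A given orientifold admits only finitely many members of the second family, and we have not shown that any of them has $L$ large enough for Result~\ref{res:main} to apply.

\section{Conclusions and outlook}

The flux potential of one modulus at frozen dilaton is too convex to support slow roll near an infinite-distance boundary. With three moduli and the axio-dilaton, the same tree-level potential contains both a meta-stable uplift and an inflationary valley leading to it. Compared with \cite{LW}, the periods are those of actual Calabi--Yau threefolds, the dilaton is stabilized, and the late de Sitter coefficient is arbitrarily small. Compared with \cite{PL1,PL2}, the coefficients of the plateau follow from the flux integers and from one number $\Delta_n$ determined by the periods.

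Three questions remain. First, our estimates are asymptotic in $L$, and we have not computed how large $L$ must be. Second, the family \eqref{eq:P} gives either a fixed tadpole or a small uplift as $L\to\infty$, but not both. Third, we have assumed a K\"ahler sector that only adds a constant, at a volume large enough for the effective theory to hold. The plateau height is a fraction $O(L^{-2})$ of the uplift, and $g_s$ and $m_{3/2}$ vary along the valley only at that relative order. However, any dependence of the K\"ahler sector on $S$ and $T$ at this order or above, for example through Pfaffians or loop corrections, would change the plateau. A complete model must include these effects.

\appendix

\section{The first-order period correction}
\label{app:first}

We derive \eqref{eq:V3}. By definition, $V_3$ is the term in $V$ of first order in $(\Delta,w)$ at $c=0$. At zeroth order and $y=0$, the metric is diagonal and $D_\tau W=D_UW=0$, because $A^\sharp=B^\sharp=0$. These two F-terms and their mixing with $S$ and $T$ therefore enter $V$ only at second order. So we may set $\tau=U=in$ and keep only the F-terms of $S$ and $T$.

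At $U=in$, the function $f$ is imaginary and $f'$ is real. Hence $w=2(f-inf')=-4i\Delta_n$. Put $\varkappa=\Delta_n/n$ and $\alpha=2in$, which is the coefficient of $ST$ in $P$. The two-field problem is
\begin{equation}
K=-\log\big[16n^2(s_1s_2+\varkappa)\big]\,,\qquad W=P-2\varkappa\alpha\,.
\end{equation}
Around a given point write $S=a_1+s_1\zeta_1$ and $T=a_2+s_2\zeta_2$, so that the point is $\zeta_1=\zeta_2=i$. With $x=\varkappa/s_1s_2$,
\begin{equation}
P=r_0+r_1\zeta_1+r_2\zeta_2+r_3\zeta_1\zeta_2\,,\qquad r_3=\alpha s_1s_2\,,\qquad W=P-2xr_3\,.
\end{equation}
At the point, $\partial_{\zeta_j}K=i/(2+2x)$. The K\"ahler metric has eigenvalue $1/(4+4x)$ on $(1,-1)$ and eigenvalue $(1-x)/(2+2x)^2$ on $(1,1)$. The F-terms are
\begin{equation}
D_1W-D_2W=r_1-r_2\,,\qquad D_1W+D_2W=\frac{i}{1+x}\big[r_0+r_3-ix(r_1+r_2)\big]\,.
\end{equation}
The two-field potential is therefore
\begin{equation}
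\label{eq:two}
\frac1{8n^2s_1s_2}\left[\,|r_1-r_2|^2+\frac{|r_0+r_3-ix(r_1+r_2)|^2}{1-x^2}\right]\,,
\end{equation}
and its first-order term is
\begin{equation}
\label{eq:lin}
\frac{\varkappa}{4n^2s_1^2s_2^2}\,\Im\big[\,\overline{(r_0+r_3)}\,(r_1+r_2)\big]\,.
\end{equation}

For $c=0$ we have $P=(S+k/L)\,TA-\Lambda(1+T/L)B$. Put $\sigma=e^{-\phi}$. On the curve \eqref{eq:curve},
\begin{equation}
S+\frac kL=s_1\zeta_1\,,\quad T=s_2(\zeta_2-\sigma)\,,\quad 1+\frac TL=\frac{1+\sigma\zeta_2}{1+\sigma^2}\,,\quad s_1s_2=\frac{\Lambda}{1+\sigma^2}\,.
\end{equation}
With $\beta=\alpha e^{-i\psi}$, the value of $B$, this gives
\begin{equation}
P=s_1s_2\big[\alpha\,\zeta_1(\zeta_2-\sigma)-\beta\,(1+\sigma\zeta_2)\big]\,.
\end{equation}
Thus $r_0+r_3=s_1s_2(\alpha-\beta)$ and $r_1\pm r_2=-s_1s_2\,\sigma(\alpha\pm\beta)$. At $x=0$, the expression \eqref{eq:two} equals $\Lambda(1-\cos\psi)$, in agreement with \eqref{eq:V0}. Since
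\[
\Im\big[\,\overline{(\alpha-\beta)}\,(\alpha+\beta)\big]=2\Im(\bar\alpha\beta)=-8n^2\sin\psi\,,
\]
the term \eqref{eq:lin} equals $2\varkappa\,\sigma\sin\psi$. This is \eqref{eq:V3}.

\section{Convergence to single-field inflation}
\label{app:dyn}

We prove Result~\ref{res:dyn} by adapting the energy argument for strongly constrained motion \cite{RU} to include Hubble friction. Choose $I$ to contain the compact set $\{\cU\leq\cU(\phi_0)\}$ in its interior.

\paragraph{Confinement.} The energy $\rho=3H^2$ obeys $\dot\rho=-3H\|\dot\varphi\|^2\leq0$ and starts at $\cU(\phi_0)+O(L^{-1})$. On $I\times\mathcal B$, Section~\ref{sec:uplift} gives
\begin{equation}
\label{eq:coercive}
V-\Vm\;\geq\;\cU(\phi)+c_1L^2|y-y_L(\phi)|^2-O(L^{-1})
\end{equation}
for some $c_1>0$. For large $L$ the solution therefore never leaves $I\times\mathcal B$. It has $y=O(L^{-1})$ and bounded velocities, and it exists for all times. By LaSalle's invariance principle it converges to the only critical point in $I\times\mathcal B$, which is the uplift vacuum. The same argument shows that the single-field solution converges to $\phi_*$.

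\paragraph{The momentum along the valley.} Let $p=G_{\phi J}\dot\varphi^J$. By \eqref{eq:exp}, \eqref{eq:G0} and $y=O(L^{-1})$,
\begin{equation}
\label{eq:p}
p=\dot\phi+O(L^{-1})\,,\qquad\|\dot\varphi\|^2=p^2+|\dot y|^2+O(L^{-1})\,,
\end{equation}
where $|\dot y|$ is measured with \eqref{eq:G0}. The equation of motion for $\phi$ is
\[
\dot p+3Hp=\tfrac12\partial_\phi G_{IJ}\,\dot\varphi^I\dot\varphi^J-\partial_\phi V\,.
\]
Neither $G_0$ nor $V_0$ depends on $\phi$, and $\Lambda\eta\,\partial_\phi V_1=O(Ly^2)=O(L^{-1})$. Hence
\begin{equation}
\label{eq:pdot}
\dot p+3Hp=-\cU'(\phi)+O(L^{-1})\,.
\end{equation}

\paragraph{The transverse energy.} Put $\rho_1=\frac12p^2+\cU(\phi)$. Equations \eqref{eq:p} and \eqref{eq:pdot} give $\dot\rho_1=-3Hp^2+O(L^{-1})$, so
\begin{equation}
\frac d{dt}(\rho-\rho_1)=-3H|\dot y|^2+O(L^{-1})\,.
\end{equation}
Initially $\rho-\rho_1=O(L^{-1})$, so $\rho-\rho_1\leq O(L^{-1})$ on any fixed time interval. On the other hand, \eqref{eq:coercive} and \eqref{eq:p} give $\rho-\rho_1\geq\frac12|\dot y|^2-O(L^{-1})$. It follows that
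\begin{equation}
|\dot y|^2=O(L^{-1})\,,\qquad 3H^2=\tfrac12p^2+\cU(\phi)+O(L^{-1})\,.
\end{equation}
Thus $(\phi,p)$ solves the single-field equations up to an error $O(L^{-1/2})$. The single-field vector field is locally Lipschitz, so Gr\"onwall's inequality gives uniform convergence of $\phi$, $p$ and $H$. The limiting $H$ does not vanish in finite time, so $\varepsilon$ converges as well.

\paragraph{Counting e-folds.} Let a prime on $\phi$ denote the derivative with respect to the number of e-folds. The single-field equation is
\begin{equation}
\phi''=-\big(3-\tfrac12\phi'^2\big)\big(\phi'+\gamma(\phi)\big)\,,\qquad\gamma(\phi)=\frac2{e^{\phi-\phi_*}-1}\,,\qquad\varepsilon=\tfrac12\phi'^2\,.
\end{equation}
Choose $\phi_1>\phi_*$ such that $\gamma_1=\gamma(\phi_1)$ obeys $\gamma_1^2<\min(2\varepsilon_0,6)$. While $\phi\geq\phi_1$ we have $0<\gamma\leq\gamma_1$, so the interval $-\gamma_1\leq\phi'\leq0$ is preserved by the flow. Starting from rest at $\phi_0>\phi_1$, the field then needs at least $(\phi_0-\phi_1)/\gamma_1$ e-folds to reach $\phi_1$, with $\varepsilon\leq\gamma_1^2/2<\varepsilon_0$ throughout. It reaches $\phi_1$ in finite time. Taking $\phi_0>\phi_1+\gamma_1N_e$ and then $L$ large completes the proof.\qed

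\end{document}
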